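\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathrm A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Quadric hypersurfaces without dynamics]{Intrinsic Diophantine approximation on quadric hypersurfaces without dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

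\begin{abstract}
We give a short elementary proof of the Dirichlet-type theorem of Fishman, Kleinbock, Merrill and Simmons for rational points on a quadric hypersurface, including its full dependence on the real and rational ranks. The same method proves their Khintchine-type theorem, including the exceptional case. Reduction theory of arithmetic groups is replaced by an inequality between successive minima, ergodicity by the Lebesgue density theorem, and exponential mixing by elementary packing and overlap estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and motivation}

The theorems of Dirichlet and Khintchine describe how well every point, and almost every point, of $\R^d$ can be approximated by rationals. In \emph{intrinsic} approximation, both the point and its approximants must lie on a given variety. Kleinbock and Merrill \cite{KM} found the analogues of the two theorems for spheres. Fishman, Kleinbock, Merrill and Simmons \cite{FKMS} then treated all nonsingular rational quadrics, and discovered that the form taken by Dirichlet's theorem is governed by the real and rational ranks. Their proofs use reduction theory, Moore's ergodicity theorem, and the dynamical Borel--Cantelli lemma of Kleinbock and Margulis \cite{KMa}.

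Parts of this theory have since been proved in other ways. For ellipsoids, Moshchevitin \cite{Mo} obtained an effective Dirichlet-type theorem from the geometry of numbers, and Gaudron \cite{Ga} gave an adelic generalization of that result. Kleinbock and de Saxc\'e \cite{KS} gave an elementary proof that the badly approximable points of a quadric have full dimension, a topic we therefore leave aside. The Khintchine-type theorem has been extended by de Saxc\'e \cite{dS} and Pfitscher \cite{Pf} using mixing, and for ellipsoids by Kelmer and Yu \cite{KY} using Eisenstein series. We know of no earlier elementary proof of either theorem in full generality.

This paper supplies such proofs. Beyond the basic algebra of quadratic forms, they use only Minkowski's two theorems and elementary measure theory. No result of \cite{FKMS} is assumed.

\begin{convention}
We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Constants may always depend on the quadratic form.
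\end{convention}

\begin{convention}
A \emph{zero} of a quadratic form $Q$ is a vector $v\ne0$ with $Q(v)=0$. A \emph{rational point} always means a rational point of the quadric. We put $n=d+1$ and $m=d-1$.
\end{convention}

\noindent\textbf{Glossary of Notation.}
\begin{itemize}
\item $M$, $\mu$ \dotfill the quadric and its Lebesgue measure (\S\ref{terminology})
\item $p_\Q$, $p_\R$ \dotfill the rational and real ranks (\S\ref{terminology})
\item $\ip vw$ \dotfill $Q(v+w)-Q(v)-Q(w)$ (Section \ref{prelim})
\item $\phi_x$ \dotfill the chart of $M$ at $[x]$, with domain $Y_x$ (Section \ref{prelim})
\item $\|\cdot\|_{x,T}$, $\lambda_i(x,T)$ \dotfill a twisted norm and its successive minima (Section \ref{short})
\end{itemize}

\subsection{General terminology}\label{terminology}
Fix $d\ge2$ and a nonsingular quadratic form $Q$ on $\R^{d+1}$ with integer coefficients. Let
\[
M=\{[x]\in\PP^d_\R:Q(x)=0\},
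\]
equipped with the distance of $\PP^d_\R$ and its Riemannian volume $\mu$. For $\K\in\{\Q,\R\}$, the \emph{rank} $p_\K$ is the largest dimension of a subspace defined over $\K$ which is \emph{totally isotropic}, meaning that $Q$ vanishes on it. We assume throughout that $p_\Q\ge1$. The \emph{height} $H([r])$ of a rational point is the norm of a primitive integer representative $r$.

\begin{definition}
The function $\psi_1(q)=1/q$ is \emph{Dirichlet} on $M$ if for each $[x]\in M$ there are a constant $C_x$ and rational points $[r_k]$ with
\begin{equation}\label{dir}
[r_k]\to[x]\quad\text{and}\quad \dist([r_k],[x])\le C_x/H([r_k]).
\end{equation}
It is \emph{uniformly Dirichlet} if one constant works for all $[x]$.
\end{definition}

\begin{definition}
For $\psi:\N\to(0,\infty)$, let $\A(\psi)$ be the set of $[x]\in M$ such that $\dist([r],[x])\le\psi(H([r]))$ for infinitely many rational points $[r]$, heights being taken in the max norm. We call $\psi$ \emph{regular} if $q\asymp q'$ implies $\psi(q)\asymp\psi(q')$.
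\end{definition}

\section{Main results}

Our main goal is the following statement, which is \cite[Theorem 5.1]{FKMS}.

\begin{theorem}[Dirichlet-type theorem]\label{D}\leavevmode
\begin{itemize}
\item[(i)] $\psi_1$ is Dirichlet on $M$.
\item[(ii)] It is uniformly Dirichlet if and only if $p_\Q=p_\R$.
\item[(iii)] Conditions \textup{(A)}, \textup{(B)} and \textup{(C)} below are equivalent.
\begin{itemize}
\item[(A)] $p_\Q=p_\R=1$.
\item[(B)] There are $C,T_0>0$ such that, for every $[x]\in M$ and $T\ge T_0$, some rational point $[r]$ satisfies
\begin{equation}\label{strong}
H([r])\le T\quad\text{and}\quad\dist([r],[x])\le\frac{C}{\sqrt{H([r])\,T}}.
\end{equation}
\item[(C)] For a set of $[x]\in M$ of positive measure, there are $C,T_0>0$, depending on $[x]$, such that \eqref{strong} is solvable for every $T\ge T_0$.
\end{itemize}
\end{itemize}
\end{theorem}

The same tools give \cite[Theorem 6.3]{FKMS}. Write $Q\sim Q_0$ if $Q$ is equivalent over $\Q$ to the \emph{exceptional form} $Q_0=x_0x_3-x_1x_2$.

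\begin{theorem}[Khintchine-type theorem]\label{Kh}
Let $\psi$ be regular, with $q\psi(q)$ nonincreasing. Then $\A(\psi)$ is null or conull according as the series
\begin{equation}\label{series}
\begin{cases}
\sum_{T\in2^\N}T^{d-1}\psi(T)^{d-1}&\text{if }Q\not\sim Q_0,\\
\sum_{T\in2^\N}T^2\psi(T)^2\log\log T&\text{if }Q\sim Q_0
\end{cases}
\end{equation}
converges or diverges.
\end{theorem}

\begin{remark}[Sources for Theorem \ref{D}]
The twisted norms of Section \ref{short} encode the correspondence principle of \cite{KM,FKMS}. The idea of applying the geometry of numbers to them is that of \cite{Mo,Ga}. The pairing of successive minima in Lemma \ref{pair} comes from the classical reduction of indefinite forms; see \cite{Si} and \cite[Chapter 9]{Ca}. Proposition \ref{zeros}(i) is essentially the last lemma of \cite[\S8]{FKMS}, and is related to the bounds on small zeros in \cite{SS}. The ``only if'' half of (ii) was already elementary in \cite{FKMS}, and our proof shortens theirs. The density argument of Lemma \ref{holes}, which takes the place of ergodicity, appears to be new.
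\end{remark}

\begin{remark}[Sources for Theorem \ref{Kh}]
Lemma \ref{count} is a weak form of the asymptotics of Heath-Brown \cite{HB}; we prove it directly. The divergence argument of Section \ref{khin} is in the tradition of disjoint spheres \cite{Su} and ubiquitous systems \cite{BDV}. A proof by ubiquity for $Q\not\sim Q_0$ was suggested in \cite[\S6]{FKMS}. In Section \ref{exc}, the convergence argument condenses \cite[\S9]{FKMS}, and the divergence argument uses the overlap estimate of Duffin and Schaeffer \cite{DS}.
\end{remark}

\noindent\textbf{The structure of the paper.} Section \ref{prelim} fixes coordinates, and Section \ref{short} constructs short integer zeros. Theorem \ref{D} is proved in Section \ref{dirichlet}. Sections \ref{khin} and \ref{exc} are needed only for Theorem \ref{Kh}.

\section{Preliminaries on quadratic forms and lattices}\label{prelim}

\subsection{Orthogonality and rank}
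The bilinear form $\ip vw=Q(v+w)-Q(v)-Q(w)$ is nondegenerate and takes integer values on $\Z^n$. The symbol $\perp$ always refers to this form. By Witt's theorem \cite[Chapter 2]{Ca}, every totally isotropic $\K$-subspace lies in one of dimension $p_\K$. If $W$ is one of that dimension, then by maximality
\begin{equation}\label{max}
\text{every zero in $\K^n\cap W^\perp$ belongs to $W$.}
\end{equation}

\begin{lemma}\label{span}
The integer zeros of $Q$ span $\R^n$.
\end{lemma}
\begin{proof}
Fix an integer zero $r$. If $v\in\Z^n\smallsetminus r^\perp$, then $\ip vr v-Q(v)r$ is an integer zero. So the span contains every integer vector outside the hyperplane $r^\perp$.
\end{proof}

\subsection{An adapted norm; charts}
Choose real linear coordinates in which $2Q=\sum\pm\xi_i^2$. The less frequent sign occurs $p_\R$ times. From now on, $v\cdot w$ and $\|v\|$ are the Euclidean product and norm in these coordinates. Thus $\ip vw=v\cdot Jw$, where $J$ is diagonal with entries $\pm1$, and $|\ip vw|\le\|v\|\,\|w\|$.

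We measure heights with this norm, and distances by the sine of the angle:
\[
\dist([v],[x])=\dist(v,\R x)/\|v\|.
\]
This changes heights and distances by bounded factors, which does not affect Theorem \ref{D}. Nor does it affect Theorem \ref{Kh}, once we set $\psi(T)=\psi(\lceil T\rceil)$, because $\psi$ is regular and constant factors do not alter the convergence of \eqref{series}.

\begin{lemma}\label{square}
Unit zeros $x,y$ satisfy $|\ip xy|\le\dist([x],[y])^2$. If $p_\R=1$, they also satisfy $\dist([x],[y])^2\le2|\ip xy|$.
\end{lemma}
\begin{proof}
Choose signs so that $x\cdot y=\cos\theta\ge0$. Then
\[
|\ip xy|=|Q(x-y)|\le\tfrac12\|x-y\|^2=1-\cos\theta\le\sin^2\theta.
\]
If $p_\R=1$, say $\pm2Q=\xi_1^2+\dots+\xi_d^2-\xi_0^2$, choose signs instead so that both vectors have $\xi_0=1/\sqrt2$. Then $2|\ip xy|=2|Q(x-y)|=\|x-y\|^2\ge\dist([x],[y])^2$.
\end{proof}

For a unit zero $x$, put $x^*=Jx$ and $Y_x=\{x,x^*\}^\perp$. Then $x^*$ is a unit zero with $\ip x{x^*}=1$, the sum $\R^n=\R x\oplus Y_x\oplus\R x^*$ is Euclidean orthogonal, and
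\begin{equation}\label{split}
Q(sx+u+tx^*)=st+Q(u)\qquad(u\in Y_x).
\end{equation}
The $m$-dimensional space $Y_x$ is $J$-invariant, so $2Q|_{Y_x}=\sum\pm u_i^2$ in a suitable orthonormal basis. This form is indefinite when $p_\R\ge2$. Let
\[
\phi_x(u)=x+u-Q(u)x^*\qquad(u\in Y_x).
\]
Then $u\mapsto[\phi_x(u)]$ parametrizes an open neighborhood of $[x]$ in $M$, and is bi-Lipschitz on bounded sets, uniformly in $x$. In particular, balls of radius $\rho\le1$ in $M$ have measure $\asymp\rho^m$. Expanding gives
\begin{equation}\label{chart}
\ip{\phi_x(u)}{\phi_x(u')}=-Q(u-u').
\end{equation}

\subsection{Successive minima}
Given a norm on $\R^n$ with unit ball $B$, let $\lambda_i$ be the least $\lambda$ such that $\lambda B$ contains $i$ independent integer vectors. There are independent $v_1,\dots,v_n\in\Z^n$ of norms $\lambda_1\le\dots\le\lambda_n$. Minkowski's second theorem \cite[Chapter VIII]{CaGN} states that $\lambda_1\cdots\lambda_n\operatorname{vol}(B)\le2^n$.

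\section{The correspondence principle and short zeros}\label{short}

Fix a unit zero $x$ and $T\ge1$. For $v=sx+u+tx^*$ as in \eqref{split}, so that $s=v\cdot x$ and $t=\ip vx$, define
\[
g_{x,T}v=T^{-1}sx+u+Ttx^*,\qquad\|v\|_{x,T}=\|g_{x,T}v\|.
\]
Let $\lambda_i=\lambda_i(x,T)$ be the successive minima of this norm, attained at independent integer vectors $v_1,\dots,v_n$. The map $g_{x,T}$ preserves $Q$ and has determinant $1$. This gives (i) and (ii) below, while (iii) is read off from the definition.

\begin{observation}\label{obs}\leavevmode
\begin{itemize}
\item[(i)] $|\ip vw|\le\|v\|_{x,T}\|w\|_{x,T}$. In particular, a nonzero integer vector with $\|v\|_{x,T}<1$ is a zero.
\item[(ii)] $\lambda_1\cdots\lambda_n\le\kappa$, where $\kappa\ge1$ is independent of $x$ and $T$.
\item[(iii)] $\|v\|_{x,T}$ lies between the maximum and the sum of the three numbers
\[
\|v\|/T,\qquad\dist(v,\R x),\qquad T|\ip vx|.
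\]
\end{itemize}
\end{observation}

\begin{lemma}\label{pair}
There is a rational totally isotropic subspace $V$, possibly $\{0\}$, such that $V^\perp$ has a basis of integer vectors with $\|\cdot\|_{x,T}\le\kappa$.
\end{lemma}
\begin{proof}
Let $V_i$ be the span of $v_1,\dots,v_i$. If $\lambda_i\lambda_j<1$, then $V_i\perp V_j$ by integrality, and so $i+j\le n$. Hence $\lambda_i\lambda_{n+1-i}\ge1$ for all $i$.

Let $k$ be the largest integer in $[1,n/2]$ with $\lambda_k\lambda_{n-k}<1$, or $k=0$ if there is none. Put $V=V_k$. Then $V^\perp=V_{n-k}\supset V$, and it remains to bound $\lambda_{n-k}$. If $k=n/2$, then $\lambda_{n-k}<1$. Otherwise, since $\lambda_i\lambda_{n-i}\ge1$ for $k<i<n-k$,
\[
\kappa\ge\lambda_1\cdots\lambda_n
=\lambda_{n-k}\prod_{i\le k}\lambda_i\lambda_{n+1-i}\prod_{k<i<n-k}(\lambda_i\lambda_{n-i})^{1/2}\ge\lambda_{n-k}.\qedhere
\]
\end{proof}

\begin{proposition}\label{zeros}
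The following hold with constants independent of $x$ and $T$.
\begin{itemize}
\item[(i)] Some totally isotropic subspace of dimension $p_\Q$ has a basis of integer vectors with $\|\cdot\|_{x,T}\le C_0$.
\item[(ii)] If $\lambda_1(x,T)\ge\delta>0$, then $\R^n$ has a basis of integer zeros with $\|\cdot\|_{x,T}\le C_1(\delta)$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $v_1,\dots,v_l$ be the basis of $V^\perp$ from Lemma \ref{pair}, and put $F(a)=Q(\sum a_iv_i)$. The coefficients of $F$ are integers of size at most $\kappa^2$, so only finitely many forms $F$ occur as $x$ and $T$ vary. Each of them vanishes on a rational subspace of dimension $p_\Q$, because any maximal totally isotropic rational subspace containing $V$ lies in $V^\perp$. For each $F$, fix once and for all an integer basis of such a subspace. Its image under $a\mapsto\sum a_iv_i$ is the required basis.

(ii) Now $\lambda_n\le\kappa\delta^{1-n}$, so $F(a)=Q(\sum_{i=1}^na_iv_i)$ lies in a finite set depending only on $\delta$. By Lemma \ref{span}, we can fix $n$ independent integer zeros of each such $F$. Take their images as before.
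\end{proof}

\section{A Dirichlet-type theorem}\label{dirichlet}

We now prove Theorem \ref{D}. A rational $[x]$ satisfies \eqref{dir} with a constant sequence. For irrational $[x]$, condition \eqref{dir} holds with $C_x=C$ if and only if
\begin{equation}\label{tube}
\dist(r,\R x)\le C\quad\text{for infinitely many integer zeros }r.
\end{equation}
Indeed, for primitive $r$ the left side equals $H([r])\dist([r],[x])$. Dividing $r$ by a positive integer preserves the inequality, and each line contains only finitely many solutions.

\begin{proof}[Proof of \textup{(i)} and of the ``if'' part of \textup{(ii)}]
Let $x$ be a unit zero with $[x]$ irrational, and let $\delta$ be the infimum of $\dist(r,\R x)$ over integer zeros $r$. If $\delta=0$, the infimum is not attained, so \eqref{tube} holds for every $C>0$. Suppose that $\delta>0$. It suffices to find, for every $T\ge1$, an integer zero $r_T$ with
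\begin{equation}\label{goal}
\|r_T\|_{x,T}\le C\quad\text{and}\quad\ip{r_T}x\ne0.
\end{equation}
For then $\dist(r_T,\R x)\le C$, and the inequalities $0<|\ip{r_T}x|\le C/T$ force infinitely many of the $r_T$ to be distinct.

By Observation \ref{obs}, $\lambda_1(x,T)\ge\min(\delta,1)$ for all $T$. Some vector of the basis in Proposition \ref{zeros}(ii) lies outside $x^\perp$. This gives \eqref{goal} with $C=C_1(\min(\delta,1))$, and proves (i).

Now assume $p_\Q=p_\R$, and let $W$ be the subspace in Proposition \ref{zeros}(i). If $x$ were in $W$, the cylinder $\{v\in W:\dist(v,\R x)<\delta\}$ would have infinite volume in $W$. It would then contain an integer zero by Minkowski's first theorem, contrary to the definition of $\delta$. So $x\notin W$, and \eqref{max} with $\K=\R$ gives $x\notin W^\perp$. Hence some basis vector of $W$ satisfies \eqref{goal} with $C=C_0$.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of \textup{(ii)}]
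Suppose that $p:=p_\Q<p_\R$. Let $w_1,\dots,w_p\in\Z^n$ be a basis of a totally isotropic subspace $W$, and choose a real zero $w_0\in W^\perp\smallsetminus W$. Given $C>0$, put
\[
K=1+C\max_{0\le i\le p}\|w_i\|,\qquad x=w_0+Kw_1+\dots+K^pw_p.
\]
Then $x$ is a zero in $W^\perp\smallsetminus W$, so $[x]$ is irrational by \eqref{max}. We show that \eqref{tube} fails.

Let $r$ be an integer zero with $\dist(r,\R x)\le C$. Only finitely many such $r$ lie in $W$, since $x\notin W$. If $r\notin W$, then by \eqref{max} there is a largest $j\ge1$ for which the integer $\ip r{w_j}$ is nonzero. Since $x\perp w_i$, we have $|\ip r{w_i}|\le C\|w_i\|\le K-1$ for all $i\ge0$. By Lemma \ref{square},
\[
\frac{C^2\|x\|}{\|r\|}\ge|\ip rx|\ge K^j-(K-1)(K^{j-1}+\dots+1)=1.
\]
This again leaves only finitely many $r$.
\end{proof}

For (iii) we need one more lemma. Its only arithmetic hypothesis is the integrality condition \eqref{int}.

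\begin{lemma}\label{holes}
Let $Y=Y_x$, and suppose that $Q|_Y$ is indefinite. Let $\mathcal P\subset Y$ and $h:\mathcal P\to(0,\infty)$ be such that each set $\{a:h(a)\le T\}$ is finite and
\begin{equation}\label{int}
h(a)h(a')\,Q(a-a')\in\Z\qquad(a,a'\in\mathcal P).
\end{equation}
Fix $C,T_0>0$. Say that $a\in\mathcal P$ \emph{serves} $u\in Y$ \emph{at time} $T$ if
\[
h(a)\le T\quad\text{and}\quad\|u-a\|\le C/\sqrt{h(a)T}.
\]
Then the closed set $E$ of points served at every time $T\ge T_0$ is null.
\end{lemma}

The idea is to place two test points near a given $a$, in two different almost isotropic directions. Their approximants will make the integer in \eqref{int} both nonzero and small.

\begin{proof}
Let $L=\{u\in Y:Q(u)=0\}$. Choose $f_1,f_2\in L$ with $\ip{f_1}{f_2}\ne0$. Then $f_1-f_2\notin L$, and after scaling we may assume $\dist(f_1-f_2,L)>4C$. Since $L$ is closed and nowhere dense, there are small closed balls $D_1,D_2$ near $f_1,f_2$, and constants $R,\eta>0$, such that all $z_1\in D_1$ and $z_2\in D_2$ satisfy
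\[
\|z_i\|\le R,\qquad|Q(z_i)|\le\tfrac12,\qquad\dist(z_i,L)\ge\eta,\qquad\dist(z_1-z_2,L)>4C.
\]
Fix $K\ge1$, large in terms of $C,R,\eta$.

Suppose that $u\in E$ is a Lebesgue density point. Given $S\ge T_0$, choose $a$ serving $u$ at time $S$ with $h:=h(a)$ \emph{minimal}. Put
\[
T=K^2S,\qquad\sigma=1/\sqrt{hT},
\]
so that $h\le T/K^2$ and $\|u-a\|\le CK\sigma$. Each ball $a+\sigma D_i$ occupies a fixed proportion of $B(u,(CK+R)\sigma)$, and $\sigma\to0$ as $S\to\infty$. So for large $S$ there are $z_i\in D_i$ with $a+\sigma z_i\in E$, for $i=1,2$. Let $a_i$ serve this point at time $T$, and put $h_i=h(a_i)\le T$. Then
\[
a_i=a+\sigma(z_i+e_i),\qquad\|e_i\|\le C\sqrt{h/h_i}.
\]

\emph{Step 1: $h_i\ge h/4$, and hence $\|e_i\|\le2C$.} Otherwise
\[
\sqrt{h_iS}\,\|a_i-u\|\le\frac1K\sqrt{\frac{h_i}h}\,\bigl(CK+R+\|e_i\|\bigr)\le\frac C2+\frac{R/2+C}K\le C.
\]
Thus $a_i$ would serve $u$ at time $S$, contradicting the minimality of $h$.

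\emph{Step 2: $h_i\le(C/\eta)^2h$.} The integer $hh_iQ(a_i-a)=(h_i/T)\,Q(z_i+e_i)$ has absolute value at most
\[
\frac{h_i}T\Bigl(\frac12+R\|e_i\|+\|e_i\|^2\Bigr)\le\frac12+\frac{RC}K+\frac{C^2}{K^2}<1.
\]
So $z_i+e_i\in L$, and therefore $\eta\le\|e_i\|\le C\sqrt{h/h_i}$.

\emph{Step 3.} Consider the integer
\[
h_1h_2\,Q(a_1-a_2)=\frac{h_1h_2}{hT}\,Q(z_1-z_2+e_1-e_2).
\]
It is nonzero, because $\|e_1-e_2\|\le4C$ by Step 1. By Step 2, its absolute value is at most $(C/\eta)^4(2R+4C)^2/K^2<1$. This contradiction shows that $E$ has no density point, so it is null.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
(A)$\Rightarrow$(B). Let $x$ be a unit zero and let $T\ge C_0$. Proposition \ref{zeros}(i), with $T/C_0$ in place of $T$, gives a primitive integer zero $r$ with $\|r\|\le T$ and $|\ip rx|\le C_0^2/T$. By Lemma \ref{square}, $\dist([r],[x])^2\le2C_0^2/(\|r\|T)$.

(B)$\Rightarrow$(C) is trivial.

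(C)$\Rightarrow$(A). If (A) fails, then $p_\R\ge2$. Cover $M$ by finitely many sets of the form $\{[\phi_x(u)]:\|u\|<1\}$, and consider one of them. Let $\mathcal P$ consist of those $a\in Y_x$ with $\|a\|<2$ and $[\phi_x(a)]$ rational. Define $h(a)>0$ by requiring $h(a)\phi_x(a)$ to be a primitive integer vector. Then $h(a)\le H([\phi_x(a)])\lesssim h(a)$, and \eqref{int} follows from \eqref{chart}.

Suppose that $\|u\|<1$ and that $[\phi_x(u)]$ has the property in (C). The solutions of \eqref{strong} tend to this point as $T\to\infty$, so for large $T$ they come from $\mathcal P$. Hence $u$ belongs to the set $E$ of Lemma \ref{holes} for some $C,T_0\in\N$. These countably many sets are null, so (C) fails.
\end{proof}

\section{A Khintchine-type theorem and counting of rational points}\label{khin}

In this section $Q\not\sim Q_0$. Let $N(T)$ be the number of rational points of height at most $T$.

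\begin{lemma}\label{count}
$N(T)\lesssim T^m$.
\end{lemma}
\begin{proof}
If $p_\Q=1$, primitive representatives of distinct rational points satisfy $|\ip r{r'}|\ge1$. By Lemma \ref{square}, the points counted are then $1/T$-separated (cf.\ \cite{KS}), and the bound follows.

If $p_\Q\ge2$, split off two hyperbolic planes and diagonalize the rest. A rational change of variables alters heights by bounded factors, so it suffices to count integer solutions in $[-T,T]^n$ of
\[
x_0x_3-x_1x_2=c_1z_1^2+\dots+c_{n-4}z_{n-4}^2.
\]
Here the $c_i$ are nonzero integers, and $n\ge5$ because $Q\not\sim Q_0$. There are $\lesssim T^{n-3}$ solutions with $x_0=x_1=0$. For the others, write $(x_0,x_1)=g(a,b)$ with $a,b$ coprime and $1\le g\le T$.

The right side must be divisible by $g$. Fix $z_2,\dots,z_{n-4}$, and suppose that $z<z'<z''$ are three values of $z_1$ with this property. Then $g$ divides
\[
(z'-z)\,c_1(z''^2-z^2)-(z''-z)\,c_1(z'^2-z^2)=c_1(z'-z)(z''-z)(z''-z'),
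\]
so $z''-z\gtrsim g^{1/3}$. Hence there are $\lesssim T^{n-4}g^{-1/3}$ choices of $(z_i)$. For each of them and each $(a,b)$, the solutions $(x_2,x_3)$ differ by multiples of $(a,b)$, so they number $\lesssim T/\max(|a|,|b|)$. Summing this over $\max(|a|,|b|)\le T/g$ gives $\lesssim T^2/g$. The total is $\lesssim T^{n-2}\sum_gg^{-4/3}\lesssim T^m$.
\end{proof}

\begin{lemma}\label{good}
Let $\delta>0$ be sufficiently small, and let $T\ge1$.
\begin{itemize}
\item[(i)] $\mu\{[x]:\lambda_1(x,T)<\delta\}\lesssim\delta^m$, uniformly in $T$.
\item[(ii)] If $\lambda_1(x,T)\ge\delta$, then some rational point $[r]$ satisfies $T/K\le H([r])\le KT$ and $\dist([r],[x])\le K/T$, where $K$ depends only on $\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $\lambda_1(x,T)<\delta$, Observation \ref{obs} gives a primitive integer zero $r=Hy$, with $\|y\|=1$, such that
\[
H\le\delta T,\qquad\dist([x],[y])\le\delta/H,\qquad|\ip xy|\le\delta/(HT).
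\]
Since $\delta$ is small, $[x]=[\phi_y(u)]$ with $\|u\|\lesssim\delta/H$, and \eqref{chart} gives $|Q(u)|\lesssim\delta/(HT)$. Recall that $2Q(u)=\sum\pm u_i^2$. For fixed $u_2,\dots,u_m$, the last bound confines $u_1$ to a set of length $\lesssim(\delta/(HT))^{1/2}$. So each $r$ accounts for a set of measure
\[
\lesssim\Bigl(\frac\delta H\Bigr)^{m-1}\Bigl(\frac\delta{HT}\Bigr)^{1/2}=\Bigl(\frac\delta H\Bigr)^m\Bigl(\frac H{\delta T}\Bigr)^{1/2}.
\]
By Lemma \ref{count}, those $r$ with $2^{-j-1}\delta T<H\le2^{-j}\delta T$ contribute $\lesssim\delta^m2^{-j/2}$. Now sum over $j\ge0$.

(ii) Let $r_1,\dots,r_n$ be the zeros from Proposition \ref{zeros}(ii), taken primitive. The vectors $g_{x,T}r_i$ have norm at most $C_1(\delta)$, and their determinant has absolute value $\gtrsim1$. So the $x$-component of one of them has size $|r_i\cdot x|/T$ bounded below in terms of $\delta$. By Observation \ref{obs}(iii), the point $[r_i]$ is as required.
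\end{proof}

\begin{proof}[Proof of Theorem \ref{Kh} for $Q\not\sim Q_0$]
The convergence case follows from Lemma \ref{count} and the Borel--Cantelli lemma. For the converse, we assume that $\A(\psi)$ is not conull and show that \eqref{series} converges.

At an irrational point outside $\A(\psi)$, the ratio $\dist([r],[x])/\psi(H([r]))$ has a positive infimum over rational points $[r]$. So there are $c>0$ and a closed set $F\subset M$ of positive measure with
\[
\dist([r],F)\ge c\,\psi(H([r]))\quad\text{for all rational points }[r].
\]
By Lemma \ref{good}(i), we can fix $\delta$ so that $F_T=\{[x]\in F:\lambda_1(x,T)\ge\delta\}$ has measure at least $\mu(F)/2$ for every $T\ge1$. Lemma \ref{good}(ii) attaches a rational point to each point of $F_T$. Let $\mathcal R_T$ be a maximal $1/T$-separated set of these rational points. Its $(K+1)/T$-neighborhood contains $F_T$, so $\#\mathcal R_T\gtrsim T^m$, with a constant independent of $T$.

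Since $\psi$ is regular and $T\psi(T)$ is bounded, we can fix $c'>0$ so that $\rho_T=c'\psi(T)$ satisfies
\[
\rho_T\le\frac1{3T}\quad\text{and}\quad\dist(\mathcal R_T,F)\ge4\rho_T\qquad(T\ge1).
\]
For fixed $T$, the balls $B([r],\rho_T)$ with $[r]\in\mathcal R_T$ are disjoint. Suppose that one of them meets $B([r'],\rho_{T'})$, where $T'<T$, $[r']\in\mathcal R_{T'}$ and $r'$ is primitive. Choose $[x]\in F_T$ within $K/T$ of $[r]$, and put $D=\dist([r'],[x])\ge4\rho_{T'}$. Then
\[
D\le2\rho_{T'}+K/T\le D/2+K/T,
\]
so $D\le2K/T$. Observation \ref{obs}(iii) and Lemma \ref{square} now give
\[
\delta\le\|r'\|_{x,T}\le\|r'\|\,(T^{-1}+D+TD^2)\le K(1+2K+4K^2)\,T'/T.
\]
Thus $T/T'$ is bounded.

Consequently, for a large fixed integer $\ell$, all the balls belonging to the times $T=2^{\ell k}$, $k\in\N$, are pairwise disjoint. Adding their measures gives $\sum_k\bigl(2^{\ell k}\psi(2^{\ell k})\bigr)^m<\infty$. Since $q\psi(q)$ is nonincreasing, \eqref{series} converges.
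\end{proof}

\section{The exceptional quadric hypersurface}\label{exc}

It remains to prove Theorem \ref{Kh} for $Q\sim Q_0$, and we may assume $Q=Q_0$. The Segre map $([v],[w])\mapsto[v\otimes w]$ identifies $\PP^1_\R\times\PP^1_\R$ with $M$. Rational points correspond to pairs of rational points, and max-norm heights multiply. The line $\PP^1_\R$ consists of four arcs $[1:\pm u]$, $[\pm u:1]$ with $0\le u\le1$, and on each arc a reduced fraction $u=p/q$ has height $q$.

It therefore suffices to prove the dichotomy for the set $S(\psi)\subset(\R/\Z)^2$ of points lying within max-distance $\psi(qq')$ of infinitely many pairs $(p/q,p'/q')$ of reduced fractions. Write $|\cdot|$ for Lebesgue measure, and put $\eps_k=2^k\psi(2^k)$. This sequence is nonincreasing, and \eqref{series} converges if and only if $\sum\eps_k^2\log k$ does.

Let $U_i(\rho)\subset\R/\Z$ be the closed $\rho$-neighborhood of the set of reduced fractions with denominator in $[2^i,2^{i+1})$. There are $\asymp4^i$ such fractions, and they are $4^{-i-1}$-separated. Hence $|U_i(\rho)|\asymp\min(1,4^i\rho)$.

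\begin{lemma}\label{overlap}
If $i\ne i'$, then $|U_i(\rho)\cap U_{i'}(\rho')|\lesssim4^i\rho\cdot4^{i'}\rho'$.
\end{lemma}
\begin{proof}
Fix denominators $q\ne q'$, and let $g=\gcd(q,q')$. The difference of reduced fractions $p/q$ and $p'/q'$ is a nonzero multiple of $g/(qq')$ in $\R/\Z$, and each value occurs at most $g$ times. So at most $2(\rho+\rho')qq'$ pairs of arcs meet, each in length at most $2\min(\rho,\rho')$. The total is at most $8\rho\rho'qq'$. Sum over $q$ and $q'$.
\end{proof}

Given a positive sequence $(\eta_k)$ and indices $i,j\ge0$, write $k=i+j$ and
\[
A_{ij}=U_i(2^{-k}\eta_k)\times U_j(2^{-k}\eta_k),\qquad\alpha_{ij}=2^{i-j}\eta_k,\qquad\beta_{ij}=2^{j-i}\eta_k.
\]
Then $|A_{ij}|\asymp\min(1,\alpha_{ij})\min(1,\beta_{ij})$.

\begin{proof}[Proof of the convergence case]
Take $\eta_k=\eps_k$. Every point of $S(\psi)$ lies in infinitely many $A_{ij}$, and $|A_{ij}|\lesssim\min(\eps_k^2,2^{-|i-j|}\eps_k)$. Use the first bound when $|i-j|\le2\log_2k$, and the second otherwise. For $k\ge2$ this gives
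\[
\sum_{i+j=k}|A_{ij}|\lesssim\eps_k^2\log k+\eps_k/k^2.
\]
The right side is summable, so $S(\psi)$ is null.
\end{proof}

\begin{proof}[Proof of the divergence case]
First, $\sum\min(\eps_k^2,1/k)\log k=\infty$. This is clear if $\eps_k^2\le1/k$ for all large $k$. Otherwise $\eps_k^2>1/k$ infinitely often, and for such $k$ monotonicity shows that every term with index in $[k/2,k]$ is at least $k^{-1}\log(k/2)$. We can therefore choose $\eta_k>0$ with
\[
\eta_k\le k^{-1/2},\qquad\eta_k/\eps_k\to0,\qquad\sum\eta_k^2\log k=\infty.
\]

From now on, use only pairs $(i,j)$ with $2\le i\le j\le i+\frac14\log_2i$. For these, $\alpha_{ij}\le\beta_{ij}\le k^{-1/4}$, so $|A_{ij}|\asymp\alpha_{ij}\beta_{ij}=\eta_k^2$. Each large $k$ comes from $\asymp\log k$ pairs, so $\sum|A_{ij}|=\infty$. Moreover, for fixed $i$ and fixed $j$ respectively,
\begin{equation}\label{rows}
\sum_{j'}\beta_{ij'}\lesssim i^{-1/4}\log i\lesssim1,\qquad\sum_{i'}\alpha_{i'j}\lesssim j^{-1/4}\log j\lesssim1.
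\end{equation}
Applying Lemma \ref{overlap} in each coordinate where the indices differ, we get
\[
|A_{ij}\cap A_{i'j'}|\lesssim|A_{ij}|\cdot
\begin{cases}
|A_{i'j'}|&\text{if }i\ne i',\ j\ne j',\\
\beta_{ij'}&\text{if }i=i',\ j\ne j',\\
\alpha_{i'j}&\text{if }i\ne i',\ j=j'.
\end{cases}
\]
Take any finite family of pairs with $\Sigma:=\sum|A_{ij}|\ge1$. By \eqref{rows}, the sum of all $|A_{ij}\cap A_{i'j'}|$ over this family is $\lesssim\Sigma^2+\Sigma\lesssim\Sigma^2$. By the Cauchy--Schwarz inequality, the union of its sets has measure $\gtrsim1$. Such families exist with all indices arbitrarily large, so $A=\limsup A_{ij}$ has positive measure.

Translation by a fixed rational vector changes denominators by bounded factors. Since $\psi$ is regular and $\eta_k/\eps_k\to0$, every rational translate of $A$ lies in $S(\psi)$. By the Lebesgue density theorem, these translates cover almost all of $(\R/\Z)^2$.
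\end{proof}

\end{document}
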